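\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\id}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\und}{\underline}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\title{A short proof of tame majorant analyticity for the Birkhoff map\\
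of the defocusing NLS equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maspero proved that, near the origin, the defocusing NLS equation on the circle has a
Birkhoff map which is tame majorant analytic and whose nonlinear part gains one derivative.
We give a short, self-contained proof, on a domain that does not depend on the regularity
index. The residues of the diagonal Green's function generate a torus action. We average the
Euler vector field over this action and obtain the Birkhoff map by linearizing the average.
Only two convolution estimates are needed. The tame bounds follow from them by conservation
of momentum.
\end{abstract}

\section{Introduction and statement of the main result}

\subsection{Introduction}

The defocusing cubic Schr\"odinger equation (dNLS)
\begin{equation}\label{nls}
\im\dot u=-u_{xx}+2|u|^2u,\qquad x\in\T=\R/\Z,
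\end{equation}
is integrable \cite{ZS}. Gr\'ebert and Kappeler \cite{GK} constructed global Birkhoff
coordinates for it, that is, canonical coordinates $(z_j,\bar z_j)_{j\in\Z}$ in which the
Hamiltonian depends only on the actions $|z_j|^2$. Normal form arguments such as those of
\cite{BG,MP} ask for more than analyticity of the change of variables. Its Taylor series
should still converge when each coefficient is replaced by its modulus, and the resulting
series should obey bounds that are linear in the highest norm. Maspero \cite{M} proved that
near the origin dNLS has a Birkhoff map with both properties.

The proof in \cite{M} expands the spectral projectors of the Lax operator to all orders,
builds non-canonical coordinates from them, and corrects these by a tame version of the
Kuksin--Perelman theorem \cite{KP,BM}. Here we construct a map that is canonical from the
start, by one average and one Poincar\'e linearization. We use no spectral theory, no
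Darboux--Moser deformation and no Newton scheme. The works cited below are sources of ideas;
none of their results is assumed.

\subsection{Main result}

We treat $u$ and $v=\bar u$ as independent, and identify $(u,v)$ with $\zeta=(\xi,\eta)$ through
\begin{equation}\label{fourier}
u=\sum_{j\in\Z}\xi_je^{-2\pi\im jx},\qquad v=\sum_{j\in\Z}\eta_je^{2\pi\im jx}.
\end{equation}
Put $\jap j=1+|j|$, $\norm\xi_{p,s}=\norm{(\jap j^s\xi_j)_j}_{\ell^p}$ and
$\norm\zeta_{p,s}=\norm\xi_{p,s}+\norm\eta_{p,s}$. Let $\ell^{p,s}_c$ be the space of pairs
$\zeta$ with finite norm, and $B^{p,s}(\rho)$ its open ball of radius $\rho$ about $0$. The
subscript $r$ denotes the real subspace $\eta=\bar\xi$, and the index $s=0$ is omitted. The
symplectic form and the Hamiltonian vector fields are given by
\[
\omega_0(\zeta,\zeta')=\im\sum_j(\xi_j\eta_j'-\eta_j\xi_j'),\qquad \omega_0(X_F,\cdot)=\di F .
\]
With $D=\im\partial_x$, the Hamiltonian of \eqref{nls}, the mass and the momentum are
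\[
H=\int_\T(u_xv_x+u^2v^2)\,\di x,\qquad M=\int_\T uv\,\di x,\qquad P=\int_\T v\,Du\,\di x .
\]
An \emph{integral of motion} is a function $F$ such that $\di F\,X_H=0$ at the trigonometric
polynomials in its domain. Every analytic function that is constant along smooth solutions
is one.

The \emph{majorant} $\und F$ of a map $F$ is obtained by replacing the coefficient of each
monomial $\xi^\alpha\eta^\beta$, in each component of its Taylor series at $0$, by its modulus.
We call $F$ \emph{majorant analytic} if $\und F$ is analytic. As in \cite{M}, $F$ is
\emph{$(p,s,s',s'')$-tame majorant analytic} on $B^{p,s}(\rho)$ if $\und F$ is analytic as a map
$B^{p,s}(\rho)\to\ell^{p,s}_c$ and as a map $B^{p,s}(\rho)\cap\ell_c^{p,s'}\to\ell_c^{p,s''}$,
and $\norm{\und F(\zeta)}_{p,s''}/\norm\zeta_{p,s'}$ is bounded on the latter domain.

\begin{theorem}\label{main}
There are $\rho_0,C>0$ and a real analytic, majorant analytic diffeomorphism $\Phi$ of
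$B^2_r(\rho_0)$ with the following properties.
\begin{itemize}
\item[(i)] $\Phi^*\omega_0=\omega_0$.
\item[(ii)] $\Phi(0)=0$ and $\di\Phi(0)=\id$.
\item[(iii)] For $1\le p\le2$ and $s\ge0$, the maps $\Phi^{\pm1}-\id$ are $(p,0,s,s)$-tame
majorant analytic on $B^p(\rho_0)$, and
\[
\norm{\und{\Phi^{\pm1}-\id}(\zeta)}_{p,s}\le C\,3^s\norm\zeta_p^2\norm\zeta_{p,s},
\qquad \zeta\in B^p(2^{-s}\rho_0)\cap\ell_c^{p,s}.
\]
\item[(iv)] For $s\ge0$ and $0<\rho\le\rho_0$, $\Phi$ maps $\cD=B_r^2(\rho)\cap\ell_r^{2,s}$
onto itself. In the coordinates $(z,\bar z)=\Phi(\zeta)$, every real analytic integral of motion
on $\cD$ is a real analytic function of the actions $I=(|z_j|^2)_j\in\ell^{1,2s}$. In
particular, for $s=1$,
\[
H\circ\Phi^{-1}=h_{nls}(I),\qquad M\circ\Phi^{-1}=\sum_jI_j,\qquad
P\circ\Phi^{-1}=2\pi\sum_jjI_j .
\]
\item[(v)] For $1\le p\le2$ and $s\ge1$, the maps $\Phi^{\pm1}-\id$ are $(p,1,s,s+1)$-tame
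majorant analytic on $B^{p,1}(\rho_0)$, and
\[
\norm{\und{\Phi^{\pm1}-\id}(\zeta)}_{p,s+1}\le C\,3^s\norm\zeta_{p,1}^2\norm\zeta_{p,s},
\qquad \zeta\in B^{p,1}(2^{-s}\rho_0)\cap\ell_c^{p,s}.
\]
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{M}, where the constant is $C4^s$, item (iii) requires
$s\ge1$, and the ball of tame analyticity depends on $s$. The factor $2\pi$ in (iv) is not
printed in \cite{M}; it is forced by \eqref{fourier} and (ii).

The result of \cite{M} for analytic weights also follows. For a weight $w$, put
$\norm\zeta_{p,w}=\norm{w\zeta}_p$, where $w\zeta=(w_j\xi_j,w_j\eta_j)_j$.

\begin{theorem}\label{main2}
Let $1\le p\le2$ and let $0<w_{j+k}\le w_jw_k$ and $w_{-j}=w_j$; for instance
$w_j=\jap j^se^{a|j|}$ with $s,a\ge0$. Then $\Phi^{\pm1}$ are majorant analytic on the ball
$\norm\zeta_{p,w}<\rho_0$, and there
$\norm{\und{\Phi^{\pm1}-\id}(\zeta)}_{p,w}\le C\norm\zeta_{p,w}^3$. The constants $\rho_0,C$ are
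those of Theorem \ref{main}.
\end{theorem}

We now recall the closest earlier work. Kuksin and Perelman \cite{KP} obtained a majorant
analytic Birkhoff map for KdV from an infinite dimensional Vey theorem, which was made
quantitative in \cite{BM} and tame in \cite{M}. Bambusi and Stolovitch \cite{BS} gave another
proof of that theorem. They normalize a summable family of commuting vector fields on a
Hilbert space by a Newton scheme, and refer to \cite{M} for the input needed in the case of
dNLS. Our hypothesis (H3) below is modelled on their summability condition. The gain of one
derivative for the map of \cite{GK} is proved in \cite{KST}.

Several classical ideas enter the proof. Zung \cite{Z} approached the convergence of Birkhoff
normal forms through torus actions. Linearization by means of an invariant Euler-like vector
field goes back to Guillemin and Sternberg \cite{GS}; we follow the proof of the equivariant
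Darboux theorem explained by Meinrenken \cite{Me}. The series $a,b,c$ of Section \ref{sec:app}
generate the AKNS hierarchy \cite{AKNS}. They are, up to normalization, the diagonal Green's
functions of \cite{HKV}, and identities like those of Lemma \ref{lem:lax} are well known in that
theory. Contour integrals around the gaps are the usual definition of the actions
\cite{MV,GK}. Lemma \ref{lem:per} uses the factorization method of Adler, Kostant and Symes, see
\cite{RS}. For the link between conservation of momentum and weighted estimates, see
\cite{BG,BMP}. What we add is the observation that these pieces fit together in a single class
of majorant series, and the two estimates of Appendix \ref{app:est}.

\subsection{Scheme of the proof}

All constructions are made with formal power series, and convergence is read off from
majorants. In Section \ref{sec:lin} we consider a symplectic torus action. The average $Z$ of
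the Euler field under the action is invariant and satisfies $\cL_Z\omega_0=2\omega_0$. All its
eigenvalues equal $1$, so it is linearized without small divisors. By homogeneity, the
linearizing map is symplectic and linearizes the action.

In Section \ref{sec:app} we produce such an action for dNLS from three explicit equations,
see \eqref{abc}. Its generators have to be estimated only from $\ell^p_c$ to $\ell^p_c$ and from
$\ell_c^{p,1}$ to $\ell_c^{p,2}$, which is done in Appendix \ref{app:est}. The index $s$ plays no
role in the construction. It is added at the end by Lemma \ref{lem:tame}.

\section{A linearization theorem for torus actions}\label{sec:lin}

\subsection{Majorant analytic maps}

The \emph{momentum} of the monomial $\xi^\alpha\eta^\beta$ is $\sum_jj(\alpha_j-\beta_j)$. A
\emph{formal map}, or \emph{formal vector field}, is a family $F=(F_j^+,F_j^-)_{j\in\Z}$ of
formal power series in $\zeta$ without constant term, such that every monomial of $F_j^\pm$ has
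momentum $\pm j$. We write $F^m$ for its homogeneous part of degree $m$, and
\[
F'=\di F(\zeta)\zeta-F=\sum_m(m-1)F^m .
\]
Because of the momentum condition, $F^m$ preserves the space of finitely supported sequences,
and each coefficient of $F\circ K$ or of $\di F\,K$ is a polynomial in finitely many coefficients
of $F$ and $K$. Compositions, commutators and push-forwards are therefore defined. They obey the
usual rules, since an identity involves only finitely many modes once we fix the degree and
evaluate at finitely supported vectors. We call $F$ \emph{real} if it commutes with
$\tau(\xi,\eta)=(\bar\eta,\bar\xi)$. A vector field $X$ is \emph{Hamiltonian} if
$\cL_X\omega_0=0$, that is, if $\omega_0(\di X\,h,h')$ is symmetric in $h,h'$.

We write $F\preceq K$ if the coefficients of $K$ are nonnegative and bound the moduli of those
of $F$. Thus $F\circ K\preceq\und F\circ\und K$. For $\zeta\ge0$, meant componentwise,
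$\und F(\zeta)$ is defined with entries in $[0,\infty]$.

\begin{definition}\label{def:N}
A formal map $F=O(\zeta^3)$ belongs to $\cN$ if there are $C,\rho>0$ such that
\begin{equation}\label{N}
\norm{\und F(\zeta)}_\cY\le C\norm\zeta_\cX^3\qquad\text{for }\zeta\ge0,\ \norm\zeta_\cX\le\rho,
\end{equation}
whenever $1\le p\le2$ and $(\cX,\cY)$ is $(\ell_c^p,\ell_c^p)$ or $(\ell_c^{p,1},\ell_c^{p,2})$.
\end{definition}

By positivity and scaling, \eqref{N} implies
\begin{equation}\label{hom}
\norm{\und{F^m}(\zeta)}_\cY\le C\rho^{3-m}\norm\zeta_\cX^m\qquad\text{for all }\zeta\in\cX .
\end{equation}
So $F$ and $\und F$ are analytic maps from the ball $\norm\zeta_\cX<\rho$ to $\cY$.

\begin{lemma}\label{lem:closed}
Let $F\in\cN$, and let $K=O(\zeta^3)$ be a formal map.
\begin{itemize}
\item[(i)] $F'\in\cN$. If $K\in\cN$, then $F\circ(\id+K)\in\cN$.
\item[(ii)] If $K\preceq\und F\circ(\id+\und K)$, then $K\in\cN$.
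\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows from $\und{F'}(\zeta)\le\und F(2\zeta)$ and
$\norm\cdot_\cX\le\norm\cdot_\cY$. For (ii), let $K_m$ be the truncation of $\und K$ at degree
$m$. Then $K_2=0$ and, since $F=O(\zeta^3)$, $K_{m+1}\preceq\und F\circ(\id+K_m)$. If
$\zeta\ge0$ and $\norm\zeta_\cX\le\min(\rho/2,(8C)^{-1/2})$, induction on $m$ gives
$\norm{K_m(\zeta)}_\cY\le8C\norm\zeta_\cX^3\le\norm\zeta_\cX$. Let $m\to\infty$.
\end{proof}

\subsection{Tame estimates}

Every element of $\cN$ is tame. Let $\Lambda$ multiply $\xi_j$ and $\eta_j$ by $\jap j$.

\begin{lemma}\label{lem:tame}
Let $F$ satisfy \eqref{N} and let $\sigma\ge0$. On the set
$\{\norm\zeta_\cX<\rho/4,\ \Lambda^\sigma\zeta\in\cX\}$ the series $\Lambda^\sigma\und F$ converges
in $\cY$, uniformly where $\norm{\Lambda^\sigma\zeta}_\cX$ is bounded, and
\[
\norm{\Lambda^\sigma\und F(\zeta)}_\cY\le C_\sigma\norm\zeta_\cX^2\norm{\Lambda^\sigma\zeta}_\cX .
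\]
If $\norm\zeta_\cX\le2^{-\sigma}\rho/4$, one can take $C_\sigma=16\,C\,3^\sigma$.
\end{lemma}

\begin{proof}
We may assume $\zeta\ge0$. If a monomial in the modes $k_1,\dots,k_m$ occurs in $F_j^\pm$, then
$j=\pm k_1\pm\dots\pm k_m$, so $\jap j^\sigma\le m^\sigma\sum_i\jap{k_i}^\sigma$. Hence,
componentwise,
\[
\Lambda^\sigma\und{F^m}(\zeta)\le m^\sigma\,\di\und{F^m}(\zeta)h,\qquad h=\Lambda^\sigma\zeta .
\]
By positivity, $t\,\di\und{F^m}(\zeta)h\le\und{F^m}(\zeta+th)$ for $t>0$. Taking
$t=\norm\zeta_\cX/\norm h_\cX$ and using \eqref{hom}, we get
\[
\norm{\Lambda^\sigma\und{F^m}(\zeta)}_\cY\le
8C\,m^\sigma\big(2\norm\zeta_\cX/\rho\big)^{m-3}\norm\zeta_\cX^2\norm h_\cX .
\]
Now sum over $m\ge3$. For the last claim use $m\le3\cdot2^{m-3}$.
\end{proof}

\subsection{The linearization theorem}

For $\theta\in\R^\Z$ let $r_\theta\zeta=(e^{\im\theta_j}\xi_j,e^{-\im\theta_j}\eta_j)_j$.

\begin{theorem}\label{thm:lin}
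Let $X_n=\partial_{\theta_n}r_\theta|_{\theta=0}+N_n$, $n\in\Z$, be formal vector fields with
$N_n=O(\zeta^3)$, such that each monomial occurs in only finitely many of them. Assume that
\begin{itemize}
\item[(H1)] the $X_n$ are real and Hamiltonian, and commute with each other;
\item[(H2)] the time $2\pi$ flow of each $X_n$ is the identity;
\item[(H3)] $N:=\sum_n\und{N_n}$ belongs to $\cN$.
\end{itemize}
Let $\phi_\theta$ be the time one flow of $\sum_n\theta_nX_n$. Then there is a real symplectic
formal map $U$ such that $U^{\pm1}-\id\in\cN$ and $\phi_\theta\circ U=U\circ r_\theta$ for all
$\theta$. Moreover, $U$ commutes with every invertible linear formal map that commutes with all
the $\phi_\theta$.
\end{theorem}

\begin{proof}
\emph{Step 1: the action.} The flow is determined, degree by degree, by Duhamel's formula
\[
\phi_\theta=r_\theta+\int_0^1r_{(1-t)\theta}\circ\Big(\sum_n\theta_nN_n\Big)\circ\phi_{t\theta}\,\di t .
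\]
Each of its coefficients is a continuous function of finitely many $\theta_n$. By (H1) and (H2),
$\theta\mapsto\phi_\theta$ is an action of $(\R/2\pi\Z)^\Z$ by real symplectic formal maps.
Replace each coefficient of $\phi_\theta-r_\theta$ by its maximum modulus over
$\theta\in[-\pi,\pi]^\Z$, and call the result $K$. Duhamel's formula gives
$K\preceq\pi N\circ(\id+K)$, so $K\in\cN$ by Lemma \ref{lem:closed}(ii).

\emph{Step 2: the average.} Let $E(\zeta)=\zeta$ be the Euler field, and put
\[
Z=\int(\phi_\theta)_*E\,\di\theta=E+R,\qquad R=\int\phi_\theta'\circ\phi_{-\theta}\,\di\theta .
\]
Here $\di\theta$ is the normalized Haar measure; for each coefficient the integral is over a
finite dimensional torus. We have $R\preceq K'\circ(\id+K)$, so $R\in\cN$. The field $Z$ is real
and invariant under every $\phi_\theta$. Since $\cL_E\omega_0=2\omega_0$ and the $\phi_\theta$
are symplectic, $\cL_Z\omega_0=2\omega_0$.

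\emph{Step 3: linearization.} For $U=\id+W$ with $W=O(\zeta^2)$, the equation $U_*E=Z$ reads
\[
W'=R\circ(\id+W).
\]
In degree $m$ it expresses $(m-1)W^m$ through terms of lower degree. So it has a unique
solution, and $W=O(\zeta^3)$. Moreover $W\preceq\und R\circ(\id+\und W)$, whence $W\in\cN$. The
inverse $U^{-1}=\id+V$ is determined by $V=-W\circ(\id+V)$, so $V\in\cN$ as well. By uniqueness,
$U$ is real.

\emph{Step 4: homogeneity.} The form $\Omega=U^*\omega_0$ satisfies $\cL_E\Omega=2\Omega$. On
two-forms with coefficients of degree $m$, $\cL_E$ is multiplication by $m+2$. Hence $\Omega$ is
constant, and so $\Omega=\omega_0$.

Finally, let $\psi$ be an invertible formal map with $\psi_*Z=Z$. Then $U^{-1}\circ\psi\circ U$
preserves $E$. It is therefore linear, and so equals $\di\psi(0)$. This applies to
$\psi=\phi_\theta$. It also applies to a linear $\psi$ commuting with all the $\phi_\theta$,
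because such a $\psi$ preserves each $(\phi_\theta)_*E$.
\end{proof}

\section{Application to dNLS on $\T$}\label{sec:app}

For $\lambda\in\C\setminus2\pi\Z$, define formal series $a,b,c$ in $\zeta$, periodic in $x$, by
\begin{equation}\label{abc}
(\lambda-D)b=au,\qquad(\lambda+D)c=av,\qquad a=\sqrt{1+4bc}=1+2bc+\cdots .
\end{equation}
These equations are solved uniquely, degree by degree. A monomial of momentum $k$ appears
multiplied by $e^{-2\pi\im kx}$, on which $D$ acts as $2\pi k$. Its coefficient in $b$, $c$ or
$a-1$ is a rational function of $\lambda$ which vanishes at infinity and has poles only in
$2\pi\Z$. Through \eqref{fourier} we obtain formal vector fields
\begin{equation}\label{X}
Y_\lambda=(b,-c),\qquad X_n=\im\Res_{\lambda=2\pi n}Y_\lambda .
\end{equation}

\begin{theorem}\label{thm:X}
The fields \eqref{X} satisfy the hypotheses of Theorem \ref{thm:lin}, and they commute with
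$X_M$, $X_P$ and $X_H$.
\end{theorem}

We first deduce the main results from this.

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be given by Theorem \ref{thm:lin}, and put $\Phi=U^{-1}$. Take $C,\rho$ such that
\eqref{N} holds for both $U-\id$ and $\Phi-\id$, and choose $\rho_0\le\min(\rho/4,C^{-1/2})$.
Then $\und U$ and $\und\Phi$ map $B^p(\rho_0)$ into $B^p(2\rho_0)$. By absolute convergence, the
formal identities $U\circ\Phi=\Phi\circ U=\id$ and $\Phi^*\omega_0=\omega_0$ hold on
$B^2(\rho_0)$. This gives (i) and (ii). Item (iii) is Lemma \ref{lem:tame} with
$\cX=\cY=\ell^p_c$ and $\sigma=s$. Item (v) is the same lemma with
$(\cX,\cY)=(\ell_c^{p,1},\ell_c^{p,2})$ and $\sigma=s-1$. In both cases $C$ is replaced by $16C$.

We turn to (iv). The flows of $X_M$ and $X_P$ are linear and commute with the $\phi_\theta$,
hence with $U$. As $U$ is symplectic, $M\circ U$ and $M$ have the same Hamiltonian vector field,
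so $M\circ U=M$. Likewise $P\circ U=P$. This proves the formulas for the mass and the momentum.
It also shows that $\Phi^{\pm1}$ preserve the $\ell^2_r$ norm. By (iii), they are therefore
mutually inverse real analytic maps of $\cD$ onto itself.

Each $\phi_\theta$ preserves $\omega_0$ and $X_H$, hence $H$. Thus $H\circ U$ is invariant under
all $r_\theta$, and is a formal series $h_{nls}$ in the variables $I_j=\xi_j\eta_j$. Consequently
\[
U^*X_H=(-\im\nu_j\xi_j,\ \im\nu_j\eta_j)_j,\qquad\nu_j=\partial_{I_j}h_{nls}.
\]
The cubic parts of $U^*X_H$ and $X_H$ differ by a commutator with the diagonal linear part of
$X_H$, and such a commutator contains no term $I_l\xi_j\partial_{\xi_j}$. Reading off these terms
from $2u^2v$, we find
\[
\nu_j=4\pi^2j^2+4\sum_lI_l-2I_j+O(I^2).
\]
Let $k\in\Z^\Z$ be finitely supported. The coefficient of $I_l$ in $k\cdot\nu$ is
$4\sum_jk_j-2k_l$. If it vanishes for all $l$, then $k_l$ does not depend on $l$, so $k=0$.

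Now let $F$ be a real analytic integral of motion on $\cD$. Split the Taylor series of $F\circ U$
as $\sum_kF_k$, where $F_k$ collects the monomials $\xi^\alpha\eta^\beta$ with $\alpha-\beta=k$.
The identity $\di F\,X_H=0$ gives $(k\cdot\nu)F_k=0$. Formal power series have no zero divisors,
so $F_k=0$ for $k\ne0$. By the elementary Lemma \ref{lem:actions}, $F\circ U$ is a real analytic
function of the actions on all of $\cD$. This applies in particular to $F=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $j=\pm k_1\pm\dots\pm k_m$, then $w_j\le w_{k_1}\cdots w_{k_m}$. Hence
$w\und F(\zeta)\le\und F(w\zeta)$ for every formal map $F$ and every $\zeta\ge0$. Apply \eqref{N}
to $F=\Phi^{\pm1}-\id$ with $\cX=\cY=\ell_c^p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:X}}

The linear part of $Y_\lambda$ is $\big((\xi_j,-\eta_j)/(\lambda-2\pi j)\big)_j$, and there is no
quadratic part. So $X_n$ has the required form. A monomial occurs in only finitely many $X_n$,
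because a rational function has finitely many poles. The system \eqref{abc} is invariant under
$(u,v,a,b,c,\lambda)\mapsto(\bar v,\bar u,\bar a,\bar c,\bar b,\bar\lambda)$, so $X_n$ is real.

For the remaining algebraic properties, put
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
A(\lambda)=\begin{pmatrix}\lambda/2&-u\\v&-\lambda/2\end{pmatrix},\qquad
G(\lambda)=\begin{pmatrix}a&-2b\\2c&-a\end{pmatrix}=\sigma_3+O(\zeta),
\]
and let $\nabla=D-[A(\lambda),\,\cdot\,]$, which is a derivation. Differentiating $a^2=1+4bc$ and
using \eqref{abc} gives $Da=2(vb-uc)$. Together with \eqref{abc}, this says that
\begin{equation}\label{G}
\nabla G(\lambda)=0,\qquad G(\lambda)^2=1 .
\end{equation}
If $\delta$ denotes the derivative along a vector field, it follows that
\begin{equation}\label{dG}
\nabla\delta G=[\delta A,G],\qquad G\,\delta G+\delta G\,G=0 .
\end{equation}

\begin{lemma}\label{lem:lax}
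The fields $Y_\lambda$ are Hamiltonian and commute with each other. For $\mu\ne\lambda$, the
derivative of $G(\lambda)$ along $Y_\mu$ is
\begin{equation}\label{lax}
Y_\mu G(\lambda)=\frac{[G(\mu),G(\lambda)]}{2(\mu-\lambda)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta,\delta'$ be the derivatives in constant directions $h,h'$. By \eqref{G} and \eqref{dG},
\[
D\tr(G\,\delta G\,\delta'G)=\tr\big(G[\delta A,G]\,\delta'G\big)+\tr\big(G\,\delta G\,[\delta'A,G]\big)
=2\tr(\delta'A\,\delta G-\delta A\,\delta'G).
\]
The left side has zero integral over $\T$. Since
$\omega_0(Y_\lambda,h)=-\frac\im2\int_\T\tr(\delta A\,G)\,\di x$, this shows that
$\omega_0(\di Y_\lambda h',h)$ is symmetric in $h,h'$.

Next put $Q=G(\mu)/(2(\mu-\lambda))$. From $DG(\mu)=[A(\mu),G(\mu)]$ we get
\[
\nabla Q=\tfrac14[\sigma_3,G(\mu)]=Y_\mu A .
\]
By \eqref{G} and \eqref{dG}, the series $\Xi=Y_\mu G(\lambda)-[Q,G(\lambda)]$ therefore satisfies
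$\nabla\Xi=0$ and anticommutes with $G(\lambda)$. Suppose $\Xi\neq0$. Its term of lowest degree
anticommutes with $\sigma_3$, so it is off-diagonal, and its two entries are annihilated by
$D-\lambda$ and $D+\lambda$. These operators are injective, a contradiction. This proves
\eqref{lax}. Finally,
\[
Y_\mu Y_\lambda A=\tfrac14[\sigma_3,Y_\mu G(\lambda)]
=\frac{[\sigma_3,[G(\mu),G(\lambda)]]}{8(\mu-\lambda)}
\]
is symmetric in $\lambda,\mu$. Since $A$ determines $u$ and $v$, we have $[Y_\lambda,Y_\mu]=0$.
\end{proof}

Taking residues, we obtain (H1) and $[Y_\lambda,X_n]=0$. At $\lambda=\infty$, \eqref{abc} gives,
coefficient by coefficient,
\[
b=\frac u\lambda+\frac{Du}{\lambda^2}+\frac{D^2u+2u^2v}{\lambda^3}+\cdots,\qquad
c=\frac v\lambda-\frac{Dv}{\lambda^2}+\frac{D^2v+2uv^2}{\lambda^3}+\cdots .
\]
That is, $Y_\lambda=\im(\lambda^{-1}X_M+\lambda^{-2}X_P+\lambda^{-3}X_H+\cdots)$. Hence $X_M$, $X_P$
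and $X_H$ commute with every $X_n$.

\begin{lemma}\label{lem:per}
The flow $\psi_t$ of $X_n$ satisfies $\psi_{2\pi}=\id$.
\end{lemma}

\begin{proof}
Write $G_t=G(\lambda)\circ\psi_t=G_t^++G_t^-$, where
\[
G_t^-(\lambda)=\Res_{\mu=2\pi n}\frac{G_t(\mu)}{\lambda-\mu}
\]
is the principal part at $2\pi n$. By \eqref{lax}, $\dot G_t=-\frac\im2[G_t^-,G_t]$. Define
matrices $T_\pm(t)$, degree by degree, by
\[
\dot T_\pm=\pm\tfrac\im2G_t^\pm T_\pm,\qquad T_\pm(0)=1 .
\]
The coefficients of $T_+$ are rational functions of $\lambda$ with no pole at $2\pi n$. Those of
$T_--1$ are polynomials in $(\lambda-2\pi n)^{-1}$ without constant term.

The equation for $G_t$ gives $G_t=T_-G_0T_-^{-1}$. Hence $S=T_-^{-1}T_+$ satisfies
$\dot S=\frac\im2T_-^{-1}G_tT_+=\frac\im2G_0S$. As $G_0^2=1$, we obtain
\[
S(t)=\cos(t/2)+\im\sin(t/2)\,G_0 .
\]
Therefore $T_-(2\pi)=-T_+(2\pi)$ has no pole at $2\pi n$, which forces $T_-(2\pi)=1$. So
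$G_{2\pi}=G_0$. Since $(u,v)=\lim_{\lambda\to\infty}\lambda(b,c)$, we conclude that
$\psi_{2\pi}=\id$.
\end{proof}

This is (H2). Hypothesis (H3) is proved in Appendix \ref{app:est}, which completes the proof of
Theorem \ref{thm:X}.

\appendix
\section{Technical results}

\subsection{Verification of (H3)}\label{app:est}

Fix $1\le p\le2$, its conjugate exponent $p'$, and $\zeta\ge0$. Since the $X_n$ are real,
$N_j^-(\xi,\eta)=N_j^+(\eta,\xi)$, so it suffices to estimate $N^+=N^+(\zeta)$. Put
$d_k=\jap k^{-1}$. Then $\norm d_{p'}\le\norm d_2\le2$, and on the circle
$\Gamma_n=\{|\lambda-2\pi n|=1\}$ we have $|\lambda-2\pi k|^{-1}\le d_{k-n}$. Write
\[
\tilde a=a-1=bc\,\chi(bc),\qquad\chi(t)=\frac{\sqrt{1+4t}-1}t .
\]
The majorant of $\chi$ is $\und\chi(t)=4/(1+\sqrt{1-4t})$, which is at most $4$ on $[0,1/4]$.

Let $f$ be a series such as $\tilde a$, $b$ or $c$. Take its coefficient of $e^{-2\pi\im kx}$,
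replace the coefficient of each monomial by its maximum modulus on $\Gamma_n$, and evaluate at
$\zeta$. Call the result $f_k^{(n)}\in[0,\infty]$. Then $(fg)^{(n)}\le f^{(n)}*g^{(n)}$, and
\eqref{abc} and Cauchy's formula give
\begin{equation}\label{maj}
b_k^{(n)}\le d_{k-n}(au)_k^{(n)},\qquad c_{-k}^{(n)}\le d_{k-n}(av)_{-k}^{(n)},\qquad
N_j^+\le\sum_nd_{j-n}(\tilde au)_j^{(n)} .
\end{equation}
The terms of degree at most $m$ in $\tilde a$ involve only terms of degree less than $m$ in $b$
and $c$, and conversely. Below, ``by induction on the degree'' means that the inequalities are
applied to these truncations, and then $m\to\infty$.

\paragraph{The estimate from $\ell^p$ to $\ell^p$.}
Let $\norm\zeta_p\le1/4$, and put
\[
\gamma=d*(\xi+\eta),\qquad\beta_n=\norm{b^{(n)}}_1+\norm{c^{(n)}}_1,\qquad
\epsilon_n=\norm{\tilde a^{(n)}}_1 .
\]
By H\"older's inequality, $\gamma_n\le1/2$. By \eqref{maj} and the inequalities of H\"older and Young,
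\[
\beta_n\le\gamma_n+\norm d_{p'}\,\epsilon_n\norm\zeta_p\le\gamma_n+\epsilon_n/2 .
\]
The bound on $\und\chi$ gives $\epsilon_n\le\beta_n^2$ as long as $\beta_n\le1$. By induction on
the degree, $\beta_n\le2\gamma_n$ and $\epsilon_n\le4\gamma_n^2\le2\gamma_n$. Now apply
H\"older's inequality to the sum over $n$ in \eqref{maj}:
\[
\norm{N^+}_p\le\norm d_{p'}\Big(\sum_n\norm{\tilde a^{(n)}*\xi}_p^p\Big)^{1/p}
\le2\norm\epsilon_p\norm\xi_p\le8\norm\gamma_{2p}^2\norm\xi_p .
\]
By Young's inequality, $\norm\gamma_{2p}\le\norm d_q\norm\zeta_p$ with $1/q=1-1/(2p)\le3/4$.
Therefore $\norm{N^+}_p\le8\norm d_{4/3}^2\norm\zeta_p^3$.

\paragraph{The estimate from $\ell^{p,1}$ to $\ell^{p,2}$.}
For any sequence, $\norm f_1\le2\norm f_{p,1}$. Since $\jap{j+k}\le\jap j+\jap k$, the norm
$\norm f_*=4\norm f_{p,1}$ is submultiplicative under convolution. Let $\norm\zeta_*\le1/2$.
Define $f^{(\infty)}$ like $f^{(n)}$, with the supremum over the union of all the circles. Then
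$b^{(\infty)}\le(au)^{(\infty)}$ and $c^{(\infty)}\le(av)^{(\infty)}$. So
$\beta=\norm{(au)^{(\infty)}}_*+\norm{(av)^{(\infty)}}_*$ satisfies
$\beta\le\norm\zeta_*(1+\beta^2)$ as long as $\beta\le1$. By induction on the degree,
$\beta\le2\norm\zeta_*\le1$. It follows that the three sequences
\[
f_m=(\chi(bc)u)^{(\infty)}_m,\qquad g_k=(au)^{(\infty)}_k,\qquad h_l=(av)^{(\infty)}_{-l}
\]
have $\ell^{p,1}$ norm at most $4\norm\zeta_{p,1}$. As $\tilde au=\chi(bc)u\cdot b\cdot c$,
\eqref{maj} gives
\[
N_j^+\le\sum_{m+k-l=j}\kappa\,f_mg_kh_l,\qquad\kappa=\sum_nd_{j-n}d_{k-n}d_{l-n}.
\]
From $\jap{j-k}d_{j-n}d_{k-n}\le d_{j-n}+d_{k-n}$ and the Cauchy--Schwarz inequality we get
$\jap{j-k}\kappa\le8$. Likewise $\jap{k-l}\kappa\le8$. Thus
\[
\kappa\le16/\Delta,\qquad\Delta=1+|j-k|+|k-l| .
\]
Since $m+k-l=j$, any two of $j,m,k,l$ differ by at most $\Delta-1$. In particular
$\jap j\le\Delta+\jap k$ and $1/\Delta\le d_{k-l}$.

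Consider the terms in which $|m|$ is the largest of $|m|,|k|,|l|$. There $\jap j\le3\jap m$, so
\[
\jap j^2\kappa\le48\jap m\big(1+\jap kd_{k-l}\big).
\]
By the inequalities of Minkowski and H\"older, these terms contribute to $\norm{N^+}_{p,2}$ at most
\[
48\norm f_{p,1}\sum_{k,l}\big(1+\jap kd_{k-l}\big)g_kh_l
\le48\norm f_{p,1}\big(\norm g_1+2\norm g_{p,1}\big)\norm h_1
\le384\norm f_{p,1}\norm g_{p,1}\norm h_{p,1}.
\]
The terms in which $|k|$ or $|l|$ is largest are treated by permuting the roles of the three
indices. Hence $\norm{N^+}_{p,2}\le C\norm\zeta_{p,1}^3$ with an absolute constant $C$, and
$N\in\cN$. \qed

\subsection{Functions of the actions}

\begin{lemma}\label{lem:actions}
Let $F$ be real analytic on $\cD=B_r^2(\rho)\cap\ell_r^{2,s}$, and suppose that its Taylor series
at $0$ contains only monomials $\xi^\alpha\eta^\alpha$. Then $F=f(I)$ with $I_j=|\xi_j|^2$, and
$f$ extends analytically to a complex $\ell^{1,2s}$-neighborhood of each point of $I(\cD)$.
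\end{lemma}

\begin{proof}
The function $F\circ r_\theta-F$ has zero Taylor series and $\cD$ is convex, so $F=f(I)$. Fix
$I^0\in I(\cD)$. Extend $y\mapsto F(y,y)$ from real sequences to a bounded analytic function $g$
on a complex ball $\norm{y-\sqrt{I^0}}_{2,s}<\varepsilon$. By the identity theorem, $g$ takes
equal values at points of this ball that differ only by signs of coordinates.

For complex numbers, $\min_\pm|t\pm t'|^2\le|t^2-t'^2|$. So every $I$ with
$\norm{I-I^0}_{1,2s}<\varepsilon^2$ has a componentwise square root $y$ in the ball, and
$f(I):=g(y)$ is a well defined, bounded, continuous extension of $f$. It is holomorphic in each
$I_j$, the singularity at $I_j=0$ being removable. Let $\Pi_n$ be the projection on the modes
$|j|\le n$. The functions $f(I^0+\Pi_n(I-I^0))$ are then analytic and uniformly bounded, and they
converge pointwise to $f$. Hence $f$ is analytic.
\end{proof}

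\end{document}
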